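\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{rem}[Thm]{Remark}
\newtheorem{rems}[Thm]{Remarks}

\newcommand{\B}{{\mathcal L}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Nb}{\overline{\mathbb{N}}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\OL}{\mathcal{OL}_\infty}
\newcommand{\cov}{\operatorname{cov}(\mathcal M)}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}
\title[Inner Quasidiagonality without Separability]{Inner Quasidiagonality and Irreducible Representations without Separability}
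\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an arbitrary C*-algebra is inner quasidiagonal exactly when, on each separable subalgebra, the generic irreducible representation is quasidiagonal. This extends a theorem of Blackadar and Kirchberg on separable algebras. The nonseparable question which they left open has a negative answer: there is a type I inner quasidiagonal C*-algebra of density $\aleph_1$ with no quasidiagonal irreducible representation. If the primitive ideal space is second countable, the answer is positive for all exact algebras, and the least density of a counterexample is $\cov$. We also answer a question of Junge, Ozawa and Ruan by showing that a separable C*-algebra with $\OL(A)=1$ is a strong NF algebra.
\end{abstract}
\maketitle

\section{Introduction}

Strong NF algebras were introduced by Blackadar and Kirchberg in \cite{BK1}. They are the separable C*-algebras in which each finite set lies arbitrarily close to the range of a complete order embedding of a finite-dimensional C*-algebra. In \cite{BK2} they were identified with the separable nuclear C*-algebras having the following property:

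\begin{Def}
Call $A$ \emph{inner quasidiagonal} if to each finite $F\subseteq A$ and $\epsilon>0$ there correspond a representation $\pi$ and a finite-rank projection $Q\in\pi(A)''$ with $\|[Q,\pi(a)]\|<\epsilon$ and $\|Q\pi(a)Q\|>\|a\|-\epsilon$ for all $a\in F$.
\end{Def}

A representation $\pi$ on $\cH$ is \emph{quasidiagonal} if, for all such $F$ and $\epsilon$, every finite-dimensional subspace of $\cH$ lies in the range of a finite-rank projection $Q$ with $\|[Q,\pi(a)]\|<\epsilon$ for $a\in F$. An algebra with a separating family of quasidiagonal irreducible representations is inner quasidiagonal. The main theorem of \cite{BK3} is the converse for separable algebras.

Whether separability is needed was left open in \cite[4.3 and Section 5]{BK3}. Blackadar and Kirchberg doubted that their argument would extend, because of Weaver's prime nonprimitive C*-algebra \cite{Wea}. We know of no later answer.

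Our main result is a form of their theorem which holds for every C*-algebra. Say that a primitive ideal $P$ of $A$ is \emph{quasidiagonal on} a C*-subalgebra $B$ if $\pi|_B$ is quasidiagonal for every irreducible representation $\pi$ of $A$ with kernel $P$.

\begin{Thm}\label{Main}
A C*-algebra $A$ is inner quasidiagonal if and only if, for every separable C*-subalgebra $B$, the primitive ideals which are quasidiagonal on $B$ form a comeager subset of $\Prim(A)$.
\end{Thm}

Since $\Prim(A)$ is a Baire space, the case $B=A$ gives the theorem of \cite{BK3}, with ``separating'' strengthened to ``comeager''. We can also retain the original conclusion for many nonseparable algebras. The \emph{density} of $A$ is the least cardinality of a dense subset, and $\cov$ is the least number of meager sets covering the real line; thus $\aleph_1\leq\cov\leq2^{\aleph_0}$.

\begin{Thm}\label{Pos}
Suppose that $\Prim(A)$ is second countable, and that $A$ either is locally reflexive (for instance, exact) or has density less than $\cov$. If $A$ is inner quasidiagonal, then its quasidiagonal irreducible representations separate points.
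\end{Thm}

Neither hypothesis can be dropped, and the cardinal bound is optimal. The following examples require no axioms beyond ZFC.

\begin{Thm}\label{Neg}
There are inner quasidiagonal C*-algebras with no quasidiagonal irreducible representation, of each of the following kinds:
\begin{enumerate}
\item[(i)] type I, of density $\aleph_1$;
\item[(ii)] type I, of density $\cov$, with a separable essential ideal;
\item[(iii)] unital, of density $\aleph_1$, with Hausdorff primitive ideal space;
\item[(iv)] unital, of density $\cov$, with the Cantor set as primitive ideal space.
\end{enumerate}
\end{Thm}

The method also improves the characterization of strong NF algebras in \cite[1.3]{BK3}. Following Junge, Ozawa and Ruan \cite{JOR}, let $\OL(A)$ be the infimum of all $\lambda$ such that each finite subset of $A$ lies in the range of an injective linear map $\phi$ from a finite-dimensional C*-algebra into $A$ with $\|\phi\|_{cb}\|\phi^{-1}\|_{cb}<\lambda$. Strong NF algebras have $\OL(A)=1$. Junge, Ozawa and Ruan asked about the converse, and showed that a unital algebra with $\OL(A)=1$ is nuclear and quasidiagonal. Eckhardt obtained a separating family of stably finite irreducible representations in the separable unital case \cite[5.4]{Eck1}, and proved the converse for algebras with a finite separating family of primitive ideals \cite[3.10]{Eck2}. We settle the general case, which is \cite[Question 4.1]{Eck2}:

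\begin{Thm}\label{OLThm}
A C*-algebra $A$ has $\OL(A)=1$ if and only if it is nuclear and inner quasidiagonal. In particular, for separable $A$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\OL(A)=1$;
\item[(ii)] $A$ is a strong NF algebra;
\item[(iii)] $A$ is nuclear and its quasidiagonal irreducible representations separate points.
\end{enumerate}
\end{Thm}

Theorem \ref{Main} is proved in Sections 2 and 3. Section 4 contains a result on ultraproducts which is needed for both \ref{Pos} and \ref{OLThm}. Theorems \ref{Pos}, \ref{Neg} and \ref{OLThm} are proved in Sections 5, 6 and 7.

\section{Outline of the Proof}

Representations may be degenerate, but irreducible ones are nonzero. Ideals are closed and two-sided. The set $CPC(A,\M_n)$ of completely positive contractions carries the topology of pointwise convergence; it is compact, and metrizable if $A$ is separable. We identify finite-dimensional Hilbert spaces with $\C^n$ when convenient.

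A \emph{compression} of a completely positive contraction $\sigma:A\to\B(\cH)$ is a map $I^*\sigma(\cdot)I$, where $I$ is an isometry from a finite-dimensional Hilbert space into $\cH$. When $I$ is the inclusion of a subspace $L$ we write $\sigma_L$. Compressions of irreducible representations are the \emph{pure matricial states} of \cite{BK3}.

Let $F\subseteq A$ be finite and $\epsilon>0$. A map $W\in CPC(A,\M_m)$ is \emph{$(F,\epsilon)$-multiplicative} if $\|W(ab)-W(a)W(b)\|<\epsilon$ for $a,b\in F$. It is an \emph{$(F,\epsilon)$-dilation} of $V\in CPC(A,\M_n)$ if, in addition, it has a compression $V'$ with $\|V'(a)-V(a)\|<\epsilon$ for $a\in F$.

We use the following criterion, which does not require separability.

\begin{Prop}[{\cite[5.1, 5.3]{BK3}}]\label{Crit}
$A$ is inner quasidiagonal if and only if, for all finite $F\subseteq A$, $b\in A$ and $\epsilon>0$, some $(F,\epsilon)$-multiplicative pure matricial state $V$ satisfies $\|V(b)\|>\|b\|-\epsilon$. Inner quasidiagonality passes to closures of directed unions.
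\end{Prop}

Recall also from \cite[Chapter 3]{Dix} that $\Prim(A)$ is a Baire space, that the functions $P\mapsto\|a+P\|$ are lower semicontinuous, and that the sets $\{P:a\notin P\}$ form a base for the topology. In Section 3 we will establish three statements:
\begin{enumerate}
\item[(a)] Let $O\subseteq CPC(A,\M_n)$ be open. Whether an irreducible representation has a compression in $O$ depends only on its kernel, and the kernels for which it does form an open subset of $\Prim(A)$.
\item[(b)] If $A$ is inner quasidiagonal, then for all $F$ and $\epsilon$ every pure matricial state has an $(F,\epsilon)$-dilation which is a pure matricial state.
\item[(c)] A representation $\sigma$ is quasidiagonal if, for all $F$ and $\epsilon$, every compression of $\sigma$ has an $(F,\epsilon)$-dilation which is a compression of $\sigma$.
\end{enumerate}

Granting these, we prove Theorem \ref{Main}. Let $A$ be inner quasidiagonal and $B$ a separable C*-subalgebra. For an open set $O\subseteq CPC(B,\M_n)$, let $U(O)$ be the set of kernels of irreducible representations $\pi$ of $A$ such that $\pi|_B$ has a compression in $O$. For finite $F\subseteq B$ and $\epsilon>0$, let $U(O,F,\epsilon)\subseteq U(O)$ be the set of kernels of those $\pi$ for which $\pi|_B$ has an $(F,\epsilon)$-multiplicative compression which in turn has a compression in $O$. By (a) both sets are open, and both conditions depend only on $\ker\pi$.

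We claim that $U(O,F,\epsilon)$ is dense in $U(O)$. Let $\ker\pi\in U(O)$ and $c\in A\setminus\ker\pi$. Choose a compression $V$ of $\pi$ such that $V(c)\neq0$ and $V|_B$ has a compression in $O$. By (b), applied with a large finite set and a small tolerance, there is an $(F,\epsilon)$-multiplicative pure matricial state with the same two properties. The kernel of its irreducible representation belongs to $U(O,F,\epsilon)$ and does not contain $c$. This proves the claim.

Thus $U(O)\setminus U(O,F,\epsilon)$ is nowhere dense. Take the union of these sets over all $n$, all $O$ in a countable base of $CPC(B,\M_n)$, all finite subsets $F$ of a countable dense subset of $B$, and all rational $\epsilon>0$. The union is meager. If $\ker\pi$ lies outside it, then $\pi|_B$ satisfies the hypothesis of (c), as one sees by taking for $O$ a small neighborhood of a given compression. So $\pi|_B$ is quasidiagonal.

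For the converse, given $F$, $b$ and $\epsilon$, put $B=C^*(F,b)$. The nonempty open set $\{P:\|b+P\|>\|b\|-\epsilon\}$ contains some $\ker\pi$ with $\pi|_B$ quasidiagonal. A suitable compression of $\pi$ then satisfies the condition in \ref{Crit}. This proves Theorem \ref{Main}.

A representation is quasidiagonal as soon as it is so on $C^*(F)$ for every finite subset $F$ of a fixed dense set. Hence:

\begin{Cor}\label{Kappa}
If $A$ is inner quasidiagonal and has density $\kappa$, the primitive ideals which are not quasidiagonal on $A$ are covered by $\kappa$ meager subsets of $\Prim(A)$.
\end{Cor}

\section{Compressions and Dilations}

For a representation $\sigma$, let $\cC(\sigma)$ be the set of pointwise limits of compressions of $\sigma$, in all matrix sizes. Ranks of operators take values in $\{0,1,\dots,\infty\}$; we do not distinguish infinite cardinals.

\begin{rems}\label{Rems}
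(i) The rank of $\sigma(a)$ is the supremum of the ranks of the $V(a)$ with $V\in\cC(\sigma)$. If $A$ is separable, every separable subspace of the representation space lies in a separable reducing subspace on which the restriction $\sigma_0$ has $\cC(\sigma_0)=\cC(\sigma)$: include the subspaces giving a countable dense set of compressions of each size. Then $\sigma_0(a)$ and $\sigma(a)$ have the same rank for all $a$, so one is compact exactly when the other is.

\smallskip\noindent
(ii) We use Voiculescu's theorem in Hadwin's formulation \cite{Had}, \cite[II.5]{Dav}: unital representations $\sigma,\sigma'$ of a separable C*-algebra on separable Hilbert spaces are approximately unitarily equivalent if $\rank\sigma(a)=\rank\sigma'(a)$ for all $a$. Approximate unitary equivalence preserves quasidiagonality.

\smallskip\noindent
(iii) We also use the matricial form of Glimm's lemma \cite{Arv}, \cite[II.5]{Dav}. Let $1\in C\subseteq\B(\cH)$ be a C*-algebra and $\theta:C\to\M_n$ a unital completely positive map vanishing on $C\cap\cK(\cH)$. For finite $F\subseteq C$, $\epsilon>0$ and finite-dimensional $N\subseteq\cH$, there is an isometry $T:\C^n\to N^\perp$ with $\|T^*xT-\theta(x)\|<\epsilon$ for $x\in F$. The general case reduces to that of separable $C$ and $\cH$ by (i).

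\smallskip\noindent
(iv) Let $u$ be a unitary, $W$ an isometry, $Q=WW^*$ and $v=W^*uW$. If $v$ is within $\delta$ of a unitary, then
$$\|[Q,u]\|^2=\max(\|1-v^*v\|,\|1-vv^*\|)\leq2\delta .$$

\smallskip\noindent
(v) Let $(\cH_i)$ be nonzero finite-dimensional Hilbert spaces and $\cU$ an ultrafilter on the index set. When that set is directed, $\cU$ is always taken to contain its tails. The norm ultraproduct $M=\prod_\cU\B(\cH_i)$ acts faithfully on $\cH=\prod_\cU\cH_i$ and contains $\cK(\cH)$. The inclusion of a finite-dimensional subspace $K\subseteq\cH$ is represented by maps $S_i:K\to\cH_i$ which are isometries for $\cU$-almost all $i$. If $x=(x_i)_\cU\in M$, then $S_i^*x_iS_i$ converges along $\cU$ to the compression of $x$ to $K$. In particular, an asymptotically multiplicative net of completely positive contractions $\psi_i:A\to\B(\cH_i)$ defines a representation $(\psi_i)_\cU$ on $\cH$, and its compressions are limits of compressions of the $\psi_i$.
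\end{rems}

The first lemma is a variant of \cite[3.3]{BK3}.

\begin{Lem}\label{Fell}
Let $(\sigma_\mu)$ be a family of representations of $A$, and $\pi$ an irreducible representation vanishing on $\bigcap_\mu\ker\sigma_\mu$. Every compression of $\pi$ is a pointwise limit of compressions of members of the family.
\end{Lem}

\begin{proof}
Fix a unit vector $\xi$ in the space of $\pi$. By \cite[3.4.2(ii)]{Dix}, its vector state is a weak* limit of vector states $\langle\sigma_{\mu_j}(\cdot)\xi_j,\xi_j\rangle$. By Kadison transitivity, any orthonormal vectors $\eta_1,\dots,\eta_n$ can be written $\eta_k=\pi(a_k)\xi$. Put $\eta_{kj}=\sigma_{\mu_j}(a_k)\xi_j$. Then $\langle\eta_{kj},\eta_{lj}\rangle\to\delta_{kl}$, and $\langle\sigma_{\mu_j}(a)\eta_{kj},\eta_{lj}\rangle\to\langle\pi(a)\eta_k,\eta_l\rangle$ for all $a\in A$. Orthonormalizing the $\eta_{kj}$ does not change these limits.
\end{proof}

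Applying the lemma to the irreducible representations which have no compression in $O$ gives (a). Statement (b) is \cite[4.2]{BK3} without separability, an extension anticipated in \cite[4.3]{BK3}.

\begin{proof}[Proof of \textup{(b)}]
For each $b\in A$, Proposition \ref{Crit} gives an asymptotically multiplicative net of pure matricial states $\psi_i$ with $\|\psi_i(b)\|\to\|b\|$. Put $\rho_b=(\psi_i)_\cU$. The representations $\rho_b$ separate points. By \ref{Fell}, a given pure matricial state $V$ is within $\epsilon/2$ on $F$ of a compression of some $\rho_b$. By \ref{Rems}(v), almost all of the corresponding $\psi_i$ are $(F,\epsilon)$-dilations of $V$.
\end{proof}

For (c) we use the tower construction of \cite[Section 2]{BK3}, arranged so that the limit can be compared with the given representation.

\begin{proof}[Proof of \textup{(c)}]
Let $\sigma:B\to\B(\cH)$ satisfy the hypothesis. This is preserved by restricting to a subalgebra and by adjoining a unit. So we may assume that $B$ is separable and that $B$ and $\sigma$ are unital. It suffices to show that the restriction $\sigma_0$ to any separable reducing subspace $\cH_0$ as in \ref{Rems}(i) is quasidiagonal.

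Choose increasing finite-dimensional subspaces $L_n$ with dense union in $\cH_0$, and increasing finite self-adjoint sets $F_n$ with dense union in the unitary group of $B$. Put $K_1=L_1$. Recursively choose finite-dimensional $K_{n+1}\subseteq\cH$ and isometries $I_n:K_n+L_n\to K_{n+1}$ such that $\sigma_{K_{n+1}}$ is $(F_n,2^{-n})$-multiplicative and
\begin{equation}\label{e1}
\|I_n^*\sigma_{K_{n+1}}(u)I_n-\sigma_{K_n+L_n}(u)\|<2^{-n}\qquad(u\in F_n).
\end{equation}
Let $\cH'$ be the Hilbert space inductive limit of $(K_n,I_n|_{K_n})$, with canonical isometries $J_n:K_n\to\cH'$. By \eqref{e1} and density, the maps $J_n\sigma_{K_n}(\cdot)J_n^*$ converge pointwise weakly to a unital completely positive map $\sigma':B\to\B(\cH')$, and
\begin{equation}\label{e2}
\|J_n^*\sigma'(u)J_n-\sigma_{K_n}(u)\|\leq2^{1-n}\qquad(u\in F_n).
\end{equation}

For $u\in\bigcup F_n$, the distance from $J_n^*\sigma'(u)J_n$ to the unitary group tends to zero. Hence the contractions $\sigma'(u)$ and $\sigma'(u)^*$ are isometric on each $J_mK_m$, and $\sigma'(u)$ is unitary. Thus $u$ lies in the multiplicative domain of $\sigma'$, and $\sigma'$ is a representation. It is quasidiagonal, by \ref{Rems}(iv) applied to the $J_n$.

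By \eqref{e2}, $\cC(\sigma')\subseteq\cC(\sigma)=\cC(\sigma_0)$. Using the isometries $J_{n+1}I_n|_{L_n}$, we get the reverse inclusion from \eqref{e1} and \eqref{e2}. Therefore $\sigma_0$ is quasidiagonal by \ref{Rems}(i) and (ii).
\end{proof}

The proof of Theorem \ref{Main} is now complete. We record another consequence of (c) for use in Section 5.

\begin{Lem}\label{Absorb}
Let $\pi:A\to\B(\cH)$ be irreducible, and let $\rho'$ be a representation vanishing on $\pi^{-1}(\cK(\cH))$. If $\pi\oplus\rho'$ is quasidiagonal, so is $\pi$.
\end{Lem}

\begin{proof}
Regard $\rho'$ as a representation of $\pi(A)$. If $1\in\pi(A)$, we may discard the null space of $\rho'$, since a finite-rank projection which almost commutes with $1\oplus\rho'(1)$ is close to one which commutes with it. Otherwise extend $\rho'$ unitally to $\pi(A)+\C1$; by irreducibility, every compact operator in this algebra already belongs to $\pi(A)$.

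Let $L$ and $L'$ be finite-dimensional subspaces of the two representation spaces. Applying \ref{Rems}(iii) to $\rho'_{L'}$, with $N=L+\operatorname{span}\pi(F\cup F^*)L$ for finite $F\subseteq A$, shows that $\pi_L\oplus\rho'_{L'}\in\cC(\pi)$. So every compression of $\pi\oplus\rho'$ belongs to $\cC(\pi)$. Since $\pi\oplus\rho'$ is quasidiagonal, $\pi$ satisfies the hypothesis of (c).
\end{proof}

\section{Ultraproduct Representations}

We need the following facts about local reflexivity \cite{EH}, \cite[Chapter 9]{BO}. Exact C*-algebras, and in particular nuclear ones, are locally reflexive. The property passes to unitizations. If $A$ is unital and locally reflexive and $J$ is a proper ideal, every finite-dimensional operator system in $A/J$ has a unital completely positive lifting to $A$.

The next result is the main technical step for Theorems \ref{Pos} and \ref{OLThm}. The idea is to place a single $\cH_i$ inside the ultraproduct as an almost invariant subspace. Patching with a quasicentral approximate unit is a technique of Arveson \cite{Arv}; see also \cite{Dad} for a related approximation theorem for exact quasidiagonal algebras.

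\begin{Prop}\label{Ultra}
Let $M\subseteq\B(\cH)$ be as in \ref{Rems}\textup{(v)}, and let $\rho:A\to M$ be a *-homomorphism. Suppose either that $A$ is nuclear, or that $A$ is locally reflexive and $\rho=(\psi_i)_\cU$ for completely positive contractions $\psi_i$. Then $\rho$ is a quasidiagonal representation on $\cH$.
\end{Prop}

\begin{proof}
Adjoining a unit, assume that $A$ and $\rho$ are unital. On each finite-dimensional operator system in $A$, the map $\rho$ is represented by unital completely positive maps into the $\B(\cH_i)$. In the nuclear case this follows from the Choi--Effros lifting theorem \cite{CE}, applied to a separable nuclear subalgebra containing the system. We may assume that $\cH$ is infinite-dimensional, so that $J=\rho^{-1}(\cK(\cH))$ is proper. Write $a\mapsto\dot a$ for the quotient map onto $A/J$.

Fix a finite set $F$ of unitaries in $A$, a finite-dimensional $L\subseteq\cH$, and $\delta>0$. Let $E$ be the operator system generated by $F$, and $\lambda:\dot E\to A$ a unital completely positive lifting. For $u\in F$ put $u'=\lambda(\dot u)$, so that $\rho(u-u')$ is compact. Represent $\rho$ on $E+\lambda(\dot E)$ by unital completely positive maps $\psi_i$.

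By \cite{Arv}, $\cK(\cH)$ has a quasicentral approximate unit consisting of finite-rank positive contractions $e$ which are the identity on $L$. Put $f=(1-e^2)^{1/2}$. Along this approximate unit, $e$ and $f$ asymptotically commute with $\rho(u)$, and $f\rho(u-u')\to0$. So we can fix $e$ with
$$\|e\rho(u)e+f\rho(u')f-\rho(u)\|<\delta\qquad(u\in F).$$
Let $K=e\cH$, and let $S_i:K\to\cH_i$ be as in \ref{Rems}(v). Then $e_i=S_ieS_i^*$ and $f_i=(1-e_i^2)^{1/2}$ represent $e$ and $f$. Fix one index $i$ such that $S_i$ is an isometry and, for all $u\in F$, the matrix $\psi_i(u)$ is within $\delta$ of a unitary and
$$\|e_i\psi_i(u)e_i+f_i\psi_i(u')f_i-\psi_i(u)\|<\delta,\qquad\|S_i^*\psi_i(u)S_i-\rho_K(u)\|<\delta .$$

By Arveson's extension theorem, $\psi_i\circ\lambda$ extends to a unital completely positive map from $A/J\cong\rho(A)/(\rho(A)\cap\cK(\cH))$ into $\B(\cH_i)$. By \ref{Rems}(iii) there is an isometry $T:\cH_i\to\cH$, with range orthogonal to $\rho(E)K$, such that $\|T^*\rho(u)T-\psi_i(u')\|<\delta$ for $u\in F$. Define
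$$W=S_i^*e_i+Tf_i:\cH_i\to\cH .$$
The orthogonality gives $W^*W=e_i^2+f_i^2=1$ and
$$W^*\rho(u)W=e_iS_i\rho_K(u)S_i^*e_i+f_iT^*\rho(u)Tf_i\qquad(u\in F).$$
The right side is within $3\delta$ of $\psi_i(u)$, hence within $4\delta$ of a unitary. By \ref{Rems}(iv), $\|[WW^*,\rho(u)]\|\leq\sqrt{8\delta}$. For $\xi\in L$ we have $e_iS_i\xi=S_i\xi$ and $f_iS_i\xi=0$, so $WS_i\xi=\xi$. Thus the range of $WW^*$ contains $L$. Since the unitaries span $A$, the representation $\rho$ is quasidiagonal.
\end{proof}

\begin{Def}
A representation is \emph{approximately irreducible} if each of its compressions is a pointwise limit of pure matricial states.
\end{Def}

\begin{Cor}\label{Approx}
A C*-algebra with a separating family of quasidiagonal approximately irreducible representations is inner quasidiagonal. The converse holds for all locally reflexive C*-algebras.
\end{Cor}

\begin{proof}
Given $F$, $b$ and $\epsilon$, some member of the family has an $(F,\epsilon)$-multiplicative compression $V$ with $\|V(b)\|>\|b\|-\epsilon$. These are open conditions on $V$, so they hold for some pure matricial state, and \ref{Crit} applies. Conversely, the representations $\rho_b$ in the proof of (b) are approximately irreducible by \ref{Rems}(v), and quasidiagonal by \ref{Ultra}.
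\end{proof}

\section{Second Countable Primitive Ideal Spaces}

The following lemma adapts familiar arguments of Fell and Dixmier for separable algebras (cf.\ \cite[3.9]{Dix}).

\begin{Lem}\label{Polish}
Suppose that $X=\Prim(A)$ is second countable.
\begin{enumerate}
\item[(i)] There is a separable C*-subalgebra $B$ such that every ideal $J$ of $A$ is generated by $J\cap B$.
\item[(ii)] There is a dense $G_\delta$ set $Y\subseteq X$, Polish in the relative topology, such that every function $P\mapsto\|a+P\|$ on $X$, $a\in A$, is continuous at every point of $Y$.
\end{enumerate}
\end{Lem}

\begin{proof}
Choose $a_1,a_2,\dots$ such that the sets $\{P:a_n\notin P\}$ form a base. Each ideal is generated by the $a_n$ which it contains, so $B=C^*(a_1,a_2,\dots)$ satisfies (i). Let $J_n$ be the ideal generated by $a_n$, and $B_0$ a countable dense subset of $B$.

Give the set $Z$ of all ideals the weakest topology making the functions $J\mapsto\|a+J\|$, $a\in A$, continuous. This is the space of C*-seminorms on $A$ under pointwise convergence, so it is compact. By (i) the functions with $a\in B_0$ separate its points. They therefore define its topology, and $Z$ is metrizable. The topology which $X$ inherits from $Z$ is finer than the usual one.

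Every proper prime ideal $J$ is primitive. Indeed, $\Prim(A/J)$ is a second countable Baire space whose nonempty open sets are dense, so it has a dense point. Thus $J\in X$ if and only if $J\neq A$ and, for all $m,n$,
$$J_m\cap J_n\not\subseteq J\quad\text{or}\quad J_m\subseteq J\quad\text{or}\quad J_n\subseteq J .$$
The ideals containing a fixed ideal form a closed subset of $Z$. Hence $X$ is a $G_\delta$ in $Z$.

Let $Y$ be the set of points of $X$, with its usual topology, at which all the functions $P\mapsto\|a+P\|$ with $a\in B_0$ are continuous. These functions are lower semicontinuous and $X$ is a Baire space, so $Y$ is a dense $G_\delta$. The inclusion $X\to Z$ is continuous at each point of $Y$. This gives the continuity assertion for all $a\in A$, and shows that the two topologies agree on $Y$. Since $Y$ is a $G_\delta$ in $Z$, it is Polish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Pos}]
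Let $X$, $B$ and $Y$ be as in \ref{Polish}. We show that the primitive ideals which are quasidiagonal on $A$ are dense in $X$.

Meager subsets of $X$ meet the dense subspace $Y$ in relatively meager sets, and no nonempty Polish space is covered by fewer than $\cov$ meager sets. If $A$ has density less than $\cov$, apply this to the nonempty open subsets of $Y$ and use \ref{Kappa}.

Now let $A$ be locally reflexive. Let $R$ consist of the elements $(s-\frac12)_+$, where $s$ runs through a countable dense subset of $B_+$. For $c\in R$ and $k\in\N$, the set $\{\ker\pi:\rank\pi(c)>k\}$ is well defined and open by (a). Remove the boundaries of these countably many sets from $Y$. What remains is comeager in $X$. Let $P=\ker\pi$ belong to it, with $\pi$ irreducible on $\cH_\pi$.

For each triple $i=(L,F,\epsilon)$, with $L\subseteq\cH_\pi$ finite-dimensional, use (b) to choose an irreducible representation $\pi_i$ and a compression $\psi_i$ of $\pi_i$ which is an $(F,\epsilon)$-dilation of $\pi_L$. By \ref{Ultra}, $\rho=(\psi_i)_\cU$ is quasidiagonal. The isometries implementing the dilations define an isometry $I$ from $\cH_\pi$ into the ultraproduct with $I^*\rho(\cdot)I=\pi$. As $\pi$ is multiplicative, the range of $I$ reduces $\rho$. Thus $\rho\cong\pi\oplus\rho'$ for some $\rho'$.

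For all $a\in A$ we have
$$\|\pi(a)\|\leq\|\rho(a)\|\leq\lim_\cU\|\pi_i(a)\| .$$
It follows that $\ker\pi_i\to P$ along $\cU$. Since $P\in Y$, the last term then equals $\|\pi(a)\|$. Hence $\rho'$ vanishes on $P$.

We claim that $\rho'$ vanishes on $J=\pi^{-1}(\cK(\cH_\pi))$. If $J\neq P$, there is by \ref{Polish}(i) a positive $b\in J\cap B$ with $\|\pi(b)\|=1$. Taking $s$ with $\|s-b\|<\frac12$ gives $c\in R$ such that $\pi(c)$ has finite rank $k\geq1$. By the choice of $P$, we have $\rank\pi_i(c)\leq k$ for almost all $i$. Hence $\rank\rho(c)\leq k$, which forces $\rho'(c)=0$. Since $J/P\cong\cK(\cH_\pi)$ is simple, the claim follows. By \ref{Absorb}, $\pi$ is quasidiagonal.
\end{proof}

\section{Counterexamples}

To prove Theorem \ref{Neg}, we arrange that the meager sets in \ref{Kappa} cover the whole primitive ideal space. Let $\Nb=\N\cup\{\infty\}$ be the one-point compactification. Both constructions start from a zero-dimensional compact Hausdorff space $X$, a cardinal $\kappa\leq2^{\aleph_0}$ with $C(X)$ of density at most $\kappa$, and continuous maps $g_\alpha:X\to\Nb$, $\alpha<\kappa$, such that:
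\begin{enumerate}
\item[(1)] each $g_\alpha$ is finite on a dense set;
\item[(2)] for each $x\in X$ there is an $\alpha$ with $g_\alpha(x)=\infty$.
\end{enumerate}

There are two choices of interest. In the first, $\kappa=\aleph_1$ and $X=\Gamma^\N$, where $\Gamma$ is the one-point compactification of the discrete set $\kappa$. Put $g_\alpha(x)=\inf\{n:x_n=\alpha\}$. The sets $\{g_\alpha=n\}$, $n\in\N$, are clopen, (1) is clear, and (2) holds because a sequence cannot list $\aleph_1$ points. This is the standard example of a compact space covered by $\aleph_1$ nowhere dense sets.

In the second, $\kappa=\cov$ and $X$ is the Cantor set. Cover $X$ by closed nowhere dense sets $Z_\alpha$, $\alpha<\kappa$. Write $X\setminus Z_\alpha$ as a disjoint union of a sequence of clopen sets, and let $g_\alpha$ be $n$ on the $n$th of these and $\infty$ on $Z_\alpha$.

In either case, for finite $S\subseteq\kappa$ the open set
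$$X_S=\{x:g_\alpha(x)<\infty\text{ for all }\alpha\in S\}$$
is dense. Since $\kappa\leq2^{\aleph_0}$, we can also fix infinite sets $N_\alpha\subseteq\N$, $\alpha<\kappa$, whose pairwise intersections are finite.

\begin{Prop}\label{TypeI}
There is a type I inner quasidiagonal C*-algebra $A$ of density at most $\kappa$, with $C(X,\cK(\ell^2))$ as an essential ideal, such that every primitive quotient of $A$ contains an infinite projection.
\end{Prop}

\begin{proof}
Let $G$ be the graph C*-algebra (see \cite{Rae}) generated by mutually orthogonal nonzero projections $p_n$ and partial isometries $s_n,t_n$, $n\geq1$, subject to
$$s_n^*s_n=t_n^*t_n=p_n,\qquad p_1=s_1s_1^*,\qquad p_{n+1}=s_{n+1}s_{n+1}^*+t_nt_n^* .$$
In a nonzero quotient some $p_n$ survives, and then the image of $p_{n+1}$ is infinite. Let $G_n$ be the ideal generated by $p_1,\dots,p_n$, with $G_0=0$. The full corner of $G_n/G_{n-1}$ determined by $p_n$ is generated by the image of $s_n$, which is unitary there. So this corner is commutative. Since $\bigcup G_n$ is dense, $G$ is type I.

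The cone $C=C_0((0,1],G)$ is separable and type I, and it has the same primitive quotients as $G$. It is quasidiagonal by \cite{Voi}. Hence each faithful representation of $C$ on a separable space whose range contains no nonzero compact operator is quasidiagonal \cite[Chapter 7]{BO}.

Let $\sigma_\infty:C\to\B(\ell^2)$ be evaluation at $1$ followed by a faithful representation of $G$. Let $\tau:C\to\B(\ell^2)$ be faithful, of infinite multiplicity. Choose unitaries $w_n:\ell^2\to\ell^2\oplus\ell^2$ which send each of the first $n$ basis vectors $\xi$ to $\xi\oplus0$, and put $\sigma_n=w_n^*(\sigma_\infty\oplus\tau)(\cdot)w_n$. Each $\sigma_n$ with $n<\infty$ is quasidiagonal. Also $\sigma_n\to\sigma_\infty$ pointwise weakly, hence pointwise *-strongly, since all these maps are representations.

Let $v_\alpha$ be an isometry of $\ell^2$ onto $\ell^2(N_\alpha)$, and $q_\alpha=v_\alpha v_\alpha^*$. Define *-homomorphisms $\iota_\alpha$ from $C$ to the bounded *-strongly continuous functions $X\to\B(\ell^2)$ by
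$$\iota_\alpha(c)(x)=v_\alpha\sigma_{g_\alpha(x)}(c)v_\alpha^* .$$
Let $A$ be generated by $J=C(X,\cK(\ell^2))$ and all the $\iota_\alpha(C)$. It has density at most $\kappa$, and $J$ is an essential ideal. For $\alpha\neq\beta$ the projection $q_\alpha q_\beta$ has finite rank, so $\iota_\alpha(C)\iota_\beta(C)\subseteq J$. Thus $A/J$ is a quotient of the $c_0$-sum $\bigoplus_\alpha C$, and $A$ is type I.

The range of an irreducible representation vanishing on $J$ is a primitive quotient of $G$. Any other irreducible representation is equivalent to evaluation at some $x\in X$, and by (2) its range contains a copy of $G$. In both cases the range contains an infinite projection.

For finite $S\subseteq\kappa$, let $A_S$ be generated by $J$ and the $\iota_\alpha(C)$ with $\alpha\in S$. The evaluations at points of $X_S$ are irreducible on $A_S$, and they separate its points by strong continuity. We check that they are quasidiagonal. Let $x\in X_S$, and let $p$ be the projection onto $\ell^2(\{1,\dots,m\})$, where $m$ is so large that $q_\alpha q_\beta\leq p$ for distinct $\alpha,\beta\in S$. For $\alpha\in S$ choose a finite-rank projection $Q_\alpha$, with $pq_\alpha\leq Q_\alpha\leq q_\alpha$, which almost commutes with a prescribed finite subset of $\iota_\alpha(C)(x)$. Then
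$$Q=p+\sum_{\alpha\in S}(Q_\alpha-pq_\alpha)$$
is a projection with $Q\geq p$ and $Qq_\alpha=Q_\alpha$. So $[Q,y]=[Q_\alpha,y]$ for $y\in\iota_\alpha(C)(x)$. As $m\to\infty$, such projections $Q$ tend strongly to $1$ and asymptotically commute with every compact operator. Hence evaluation at $x$ is quasidiagonal on $A_S$.

Each $A_S$ is therefore inner quasidiagonal, and so is $A$ by \ref{Crit}.
\end{proof}

The unital examples use $D_\infty=C_r^*(\mathbb F_2)$. This algebra is simple and exact, and by Rosenberg's theorem it is not quasidiagonal \cite[Chapter 7]{BO}. By the theorem of Haagerup and Thorbj{\o}rnsen \cite{HT}, it embeds unitally in $\prod_nD_n/\bigoplus_nD_n$ for some full matrix algebras $D_n$, $n\in\N$. Let $D\subseteq\prod_nD_n$ be its preimage. This is a separable unital C*-algebra with surjections $\varphi_n:D\to D_n$, $n\in\Nb$. All tensor products below are minimal. For $z\in D^{\otimes r}$ put
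$$\nu_z(n_1,\dots,n_r)=\|(\varphi_{n_1}\otimes\dots\otimes\varphi_{n_r})(z)\| .$$
We do not need $\nu_z$ to be jointly continuous on $\Nb^r$; the following substitute is enough.

\begin{Lem}\label{Cont}
There are continuous maps $f_\alpha:X\to\Nb$ with $f_\alpha^{-1}(\infty)=g_\alpha^{-1}(\infty)$ such that, for all distinct $\alpha_1,\dots,\alpha_r$ and all $z\in D^{\otimes r}$, the function $x\mapsto\nu_z(f_{\alpha_1}(x),\dots,f_{\alpha_r}(x))$ is continuous.
\end{Lem}

\begin{proof}
First, $\nu_z$ is continuous in each variable separately. Let $E$ be a finite tensor product of algebras $D_m$, $m\in\Nb$; it is unital, simple and exact. Along any free ultrafilter on $\N$, the limit of $\|(\varphi_n\otimes\mathrm{id})(y)\|$ is a nonzero C*-seminorm on $D\otimes E$ vanishing on $(\bigoplus_nD_n)\otimes E$. By exactness it descends to $D_\infty\otimes E$. This algebra is simple, so the limit is $\|(\varphi_\infty\otimes\mathrm{id})(y)\|$, as required.

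Let $z_1,z_2,\dots$ list a countable dense subset of each $D^{\otimes r}$. Recursively choose integers $k_1<k_2<\cdots$ with the following property. If $j\leq m$, and a tuple has one entry $k_m$ and all its other entries in $\{k_1,\dots,k_{m-1},\infty\}$, then replacing $k_m$ by $\infty$ changes the value of $\nu_{z_j}$ by less than $2^{-m}$. At each stage there are only finitely many conditions, and they can be met by separate continuity.

If $g_\alpha(x)=n<\infty$, put $f_\alpha(x)=k_m$, where $m$ is the $n$th element of $N_\alpha$. Otherwise put $f_\alpha(x)=\infty$. These maps are continuous.

It suffices to treat $z=z_j$. Take $m\geq j$ so large that the pairwise intersections of $N_{\alpha_1},\dots,N_{\alpha_r}$ lie in $\{1,\dots,m\}$. Then the finite entries of $(f_{\alpha_1}(x),\dots,f_{\alpha_r}(x))$ which exceed $k_m$ are distinct. Replace them by $\infty$ one at a time, largest first. This changes $\nu_z$ by at most $\sum_{l>m}2^{-l}=2^{-m}$, and the resulting tuple is a locally constant function of $x$. So our function is a uniform limit of continuous functions.
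\end{proof}

\begin{Prop}\label{Unital}
There is a unital inner quasidiagonal C*-algebra $A$ of density at most $\kappa$, with $\Prim(A)\cong X$, such that every primitive quotient of $A$ contains $C_r^*(\mathbb F_2)$.
\end{Prop}

\begin{proof}
For $x\in X$ let $A(x)=\bigotimes_{\alpha<\kappa}D_{f_\alpha(x)}$. This algebra is unital and simple, and it contains $D_\infty$ by (2). For $d\in D$, let $\iota_\alpha(d)\in\prod_xA(x)$ be the element whose value at $x$ is $\varphi_{f_\alpha(x)}(d)$, placed in the factor indexed by $\alpha$. Let $A\subseteq\prod_xA(x)$ be generated by $C(X)$ and all the $\iota_\alpha(D)$. For finite $S\subseteq\kappa$, let $A_S$ be generated by $C(X)$ and the $\iota_\alpha(D)$ with $\alpha\in S$. The density of $A$ is at most $\kappa$, and each evaluation $A\to A(x)$ is surjective.

A dense subset of $A_S$ consists of the elements which, on each piece of some finite clopen partition of $X$, have the form $x\mapsto(\bigotimes_{\alpha\in S}\varphi_{f_\alpha(x)})(z)$ for a fixed tensor $z$. By \ref{Cont}, it follows that $x\mapsto\|a(x)\|$ is continuous for every $a\in A$. Thus the kernel of evaluation at $x$ is the ideal generated by $C_0(X\setminus\{x\})$. An irreducible representation is scalar on the central subalgebra $C(X)$, so it factors through some $A(x)$. Since the $A(x)$ are simple, they are exactly the primitive quotients. The sets $\{x:a(x)\neq0\}$ are open and include a base of $X$, so $\Prim(A)\cong X$.

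By continuity of the norm, the evaluations at points of $X_S$ separate the points of $A_S$. On $A_S$ they have finite-dimensional range. So $A_S$ is residually finite-dimensional, hence inner quasidiagonal, and \ref{Crit} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Neg}]
The range of a quasidiagonal representation contains neither an infinite projection nor a copy of $C_r^*(\mathbb F_2)$. So the algebras in \ref{TypeI} and \ref{Unital} have no quasidiagonal irreducible representation. The first choice of $X$ gives (i) and (iii), and the second gives (ii) and (iv). The densities are exactly as stated, by \ref{Kappa}: in all cases $\Prim(A)$ is a nonempty Baire space, and for the second choice it contains an open copy of the Cantor set.
\end{proof}

\begin{rem}
An approximately irreducible representation of the algebra in \ref{Unital} is also scalar on $C(X)$, since all of its compressions are. If nonzero, it factors through a faithful representation of some $A(x)$, and so is not quasidiagonal. Hence local reflexivity cannot be omitted from the converse in \ref{Approx}.
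\end{rem}

\section{Strong NF Algebras}

We conclude by deducing Theorem \ref{OLThm} from Section 4. The approach of \cite{Eck2} was to perturb almost completely isometric maps to complete order embeddings, and it was shown there that this cannot always be done. We pass instead to an ultraproduct, where the maps become completely isometric and a standard multiplicative domain argument applies (cf.\ \cite[Sections 2 and 3]{JOR}).

\begin{proof}[Proof of Theorem \ref{OLThm}]
One direction is known. If $A$ is nuclear and inner quasidiagonal, every finite subset lies in a separable subalgebra with both properties, by \cite[6.3]{BK3} and \cite[II.8.5]{Bla}. That subalgebra is strong NF by \cite{BK2}, and hence has $\OL$ constant $1$ \cite{JOR}. So $\OL(A)=1$.

Now suppose $\OL(A)=1$. Then $A$ is nuclear, as is every C*-algebra with finite $\OL$ constant \cite[Section 1]{JOR}. For each pair $i=(F,\epsilon)$ choose a finite-dimensional C*-algebra $B_i$ and an injective complete contraction $\phi_i:B_i\to A$ with $F\subseteq\phi_i(B_i)$ and $\|\phi_i^{-1}\|_{cb}<1+\epsilon$. Since $B_i$ is injective, $\phi_i^{-1}$ extends to $\psi_i:A\to B_i$ with the same cb-norm. Let $B=\prod_\cU B_i$, and let $A_\cU\supseteq A$ be the norm ultrapower. We obtain complete contractions
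$$\Phi:B\to A_\cU,\qquad\Psi:A_\cU\to B$$
with $\Psi\Phi=\mathrm{id}_B$ and $\Phi\Psi(a)=a$ for $a\in A$.

Fix a nonzero $b\in A$. Choose irreducible representations $\pi_i:B_i\to\B(\cH_i)$ with $\|\pi_i\psi_i(b)\|=\|\psi_i(b)\|$. They induce a surjective *-homomorphism $\pi$ from $B$ onto $M=\prod_\cU\B(\cH_i)\subseteq\B(\cH)$, and $\|\pi\Psi(b)\|=\|\Psi(b)\|=\|b\|$.

By the representation theorem for complete contractions \cite[Appendix B]{BO}, we can write $\pi\Psi=V^*\sigma(\cdot)W$, where $\sigma$ is a representation of $A_\cU$ and $V,W$ are contractions. For a unitary $u\in B$, the product of contractions $V^*\sigma(\Phi(u))W$ equals the unitary $\pi(u)$. This forces $V$ and $W$ to be isometries, and gives
$$\sigma(\Phi(u))W=V\pi(u),\qquad\sigma(\Phi(u))^*V=W\pi(u)^* .$$
The unitaries span $B$, so both identities hold for all elements of $B$. Therefore
\begin{equation}\label{e3}
\sigma(\Phi(y)^*\Phi(z))W=W\pi(y^*z)\qquad(y,z\in B).
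\end{equation}

Let $C\subseteq A_\cU$ be the C*-algebra generated by the elements $\Phi(y)^*\Phi(z)$. It contains $A$, because $A\subseteq\Phi(B)$. By \eqref{e3}, $\rho=W^*\sigma(\cdot)W$ is a representation of $C$ with range $M$. It is irreducible, since $M\supseteq\cK(\cH)$. Taking $y=z=\Psi(b)$ in \eqref{e3} gives $\|\rho(b)\|=\|b\|$.

The restriction $\rho|_A$ is quasidiagonal by \ref{Ultra}. To see that it is approximately irreducible, let $\tilde C$ be the preimage of $C$ in $\prod_iA$, and regard $\rho$ as an irreducible representation of $\tilde C$. The coordinate maps $\tilde C\to A$, followed by irreducible representations of $A$, form a separating family. By \ref{Fell}, each compression of $\rho$ is a pointwise limit of compressions of members of this family. On the constant copy of $A$ in $\tilde C$, these compressions are pure matricial states of $A$.

As $b$ varies, we obtain a separating family of quasidiagonal approximately irreducible representations. So $A$ is inner quasidiagonal by \ref{Approx}. The assertions about separable $A$ now follow from \cite{BK2} and Theorem \ref{Main}.
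\end{proof}

\end{document}
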